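\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{conversion}[equation]{Conversion Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Upad}{\overline{U}}
\newcommand{\UR}{\mathit{UR}}

\title{Information Distance:\\ A Shorter Proof of the Conversion Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Conversion Theorem of Bennett, G\'acs, Li, Vit\'anyi and Zurek says
that the information needed to compute $y$ from $x$ and the information
needed to compute $x$ from $y$ can be made to overlap completely, apart
from an excess string $d$ that makes up the difference in length.
We give a shorter proof, with the original error term.
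The excess string need not be constructed: it can be cut off the end of
the longer program.
What remains is to fill in a table, and the conversion program names a
row of that table.
The same table shows that the information distance, the max distance and
the reversible distance agree up to a logarithmic term.
The proof keeps the greedy choice made in earlier proofs, and the saving
is in the construction around it.
\end{abstract}

\section{Introduction}

All strings in this paper are finite and binary.
The length of $p$ is $|p|$, and $xd$ is $x$ followed by $d$.

The conditional Kolmogorov complexity $K(y|x)$ counts the bits of program
that a universal computer $U$ needs in order to turn $x$ into $y$.
Bennett, G\'acs, Li, Vit\'anyi and Zurek \cite{BGLVZ98} asked how long a
program must be if it has to turn $x$ into $y$ and also $y$ into $x$,
without being told which of the two it has received.
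Our aim is to simplify the proof of their answer.

\paragraph{Algorithmic Information Distance.}
Let $E_0(x,y)$ be the least length of such a two-way program.
It is at least $E_1(x,y)=\max\{K(x|y),K(y|x)\}$, and it is shown in
\cite{BGLVZ98} that the two differ by at most a logarithmic term.

\paragraph{Maximal Correlation.}
The main result of \cite{BGLVZ98}, the Conversion Theorem (Theorem~3.3
there), says more.
Let $k_1=K(x|y)\le k_2=K(y|x)$.
Then there is a string $d$ of length $k_2-k_1$ such that a single program
of length $k_1+K(k_1,k_2)+O(1)$ converts between $xd$ and $y$ in both
directions.
Thus one program of about the \emph{smaller} length does both jobs, once
$d$ is appended to $x$.

\paragraph{Earlier Proofs.}
The proof in \cite{BGLVZ98}, which J.~Tromp helped to shorten, enumerates
the pairs $(x,y)$ that obey the two complexity bounds.
It keeps a counter for every $x$ and takes $d$ from the leading bits of
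that counter.
It then builds a graph with edges $\{xd,y\}$, colors each edge greedily so
as to avoid the colors at four nodes, and decodes by finding the edge of a
given color at a given node.
A second decoding argument, which depends on the order of the edges,
converts between $x$ and $y$ themselves.
Vit\'anyi's extension to lists \cite{Vi11} uses the same counters.

For the relation between $E_0$ and $E_1$ alone, no string $d$ is needed.
The shortest proof of that relation known to us is the greedy coloring
argument as written up by Bauwens and Shen \cite[Theorem~1]{BS18}, for
plain complexity; see also \cite{Vi17}.
Versions with logarithmic precision and a separate decoder for each
direction are treated in \cite[Chapter~12]{SUV17}.

\paragraph{The Simplification.}
Let $a$ be a shortest program for $x$ given $y$.
Write a shortest program for $y$ given $x$ as $bd$, with $|b|=|a|$.
This $d$ already serves as the excess string.
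Indeed, the pair $(x,y)$ is determined by $y$ together with the $k_1$ bits
of $a$, and equally by $xd$ together with the $k_1$ bits of $b$.
So the counters can be dropped, and unequal complexities are handled by
the same count as equal ones.
We also write the outputs directly into a table, so that there is no
separate decoder to justify.
The whole argument is the proof of Theorem~\ref{t.conv}.
It uses only the definitions and the universality of $U$.

The claim of simplicity concerns the full theorem, and it is a limited
one.
Taking the first free row of the table is the greedy coloring step of
\cite{BGLVZ98}, and the count behind that step is at least as old as
Clos's nonblocking networks \cite{Clos53}.
The idea of spreading the partners of $x$ over the strings $xd$ is also
from \cite{BGLVZ98}; what changes is how $d$ is obtained.
When $k_1=k_2$ our proof is in substance the one in \cite{BS18}, and we
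have not found a simpler one for that case.
Section~\ref{s.order} gives an obstacle to removing the greedy step.

\paragraph{Information Distance for Reversible Computation.}
Each row of the table is its own inverse.
Section~\ref{s.rev} reads off from this that the reversible distance
$E_2$ also equals $E_1$ up to a logarithmic term.

\section{Kolmogorov Complexity}

We use the notions of \cite{BGLVZ98}; a general reference is \cite{LV08}.

\begin{definition}
A \emph{prefix machine} is a partial recursive function $F(p,u)$ such
that, for each $u$, no $p$ for which $F(p,u)$ is defined is a proper
prefix of another.
Fix a prefix machine $U$ that is \emph{universal}: for every prefix
machine $F$ there is a string $s_F$ with $U(s_Fp,u)=F(p,u)$ for all $p,u$.
Put
\[
 K(v|u):=\min\{|p| : U(p,u)=v\},\qquad K(v):=K(v|\epsilon),
\]
where $\epsilon$ is the empty string.
\end{definition}

Numbers and tuples are encoded as strings in a fixed effective way.
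A \emph{program for} $v$ is a string $h$ with $U(h,\epsilon)=v$.
In error terms, $\log n$ stands for $\log_2(n+2)$.
Thus $K(n)=O(\log n)$, and $K(k_1,k_2)=O(\log k_2)$ when $k_1\le k_2$.
Implied constants depend only on the reference machines and encodings.

\begin{definition}
Put $\Upad(w,u):=U(p,u)$ if $U(p,u)$ is defined for some prefix $p$ of
$w$, possibly $w$ itself.
\end{definition}

There is at most one such $p$, so $\Upad$ is a partial recursive function.
It lets us pad programs: $K(v|u)\le n$ if and only if $\Upad(w,u)=v$ for
some $w$ of length exactly $n$.

\section{Max Distance}

\begin{definition}
The \emph{information distance} and the \emph{max distance} are
\begin{align*}
 E_0(x,y)&:=\min\{|p| : U(p,x)=y,\ U(p,y)=x\},\\
 E_1(x,y)&:=\max\{K(x|y),K(y|x)\}.
\end{align*}
\end{definition}

\subsection{Maximum overlap}

We allow $k_1$ and $k_2$ to be upper bounds.
Theorem~3.3 of \cite{BGLVZ98} is the case in which both are exact.

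\begin{conversion}\label{t.conv}
Suppose that $K(x|y)\le k_1$, $K(y|x)\le k_2$ and $l=k_2-k_1\ge0$.
Then there are strings $d$ and $q$ with
\[
 |d|=l,\qquad |q|=k_1+K(k_1,k_2)+O(1),
\]
for which $U(q,xd)=y$ and $U(q,y)=xd$.
\end{conversion}

\begin{proof}
The hypothesis says that there are strings $a,b,d$ with
\begin{equation}\label{e.pair}
 \Upad(a,y)=x,\qquad \Upad(bd,x)=y,\qquad |a|=|b|=k_1,\quad |d|=l.
\end{equation}
Given $k_1,k_2$, enumerate all such pairs $(x,y)$, each once, with the
first $a,b,d$ found for it.
Start with a blank table $T$ that has a row for each string of length
$k_1+2$ and a column for every string.
When a pair appears, take the first row $c$ that is blank in both of the
columns $xd$ and $y$, and write
\[
 T(c,xd):=y,\qquad T(c,y):=xd .
\]

Such a row exists.
By \eqref{e.pair}, a pair is determined by $(xd,b)$, and also by $(y,a)$.
So a column serves at most $2^{k_1}$ pairs as their $xd$, and at most
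$2^{k_1}$ pairs as their $y$.
These counts include the new pair, so each of its two columns is less than
half full.

Let $F$ be the prefix machine that reads a program $h$ for $(k_1,k_2)$,
reads $k_1+2$ further bits $c$, and on input $u$ fills in $T$ until it can
output $T(c,u)$.
Take $q:=s_Fhc$, where $h$ is a shortest program for $(k_1,k_2)$ and $c$
is the row of the given pair.
\end{proof}

The next statement contains Theorem~3.4 of \cite{BGLVZ98}.

\begin{theorem}\label{t.dist}
For all $x,y$, with $k=E_1(x,y)$,
\[
 k\le E_0(x,y)\le k+K(k)+O(1).
\]
Moreover, if $k_1=K(x|y)$ and $k_2=K(y|x)$ in Theorem~\ref{t.conv}, then
up to additive terms $O(\log k_2)$,
\[
 E_0(xd,y)=E_1(xd,y)=|q|,\qquad E_0(x,y)=E_1(x,y)=|qd|.
\]
\end{theorem}

\begin{proof}
A two-way program is a program for each direction, so $E_1\le E_0$.
For the upper bound, apply Theorem~\ref{t.conv} with $k_1=k_2=k$; then $d$
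is empty.

Now let $k_1,k_2$ be exact.
The equalities for $(x,y)$ follow from the bounds just proved, since
$|qd|=k_2+O(\log k_2)$.
Those for $(xd,y)$ follow from
\[
 k_1-O(\log k_2)\le K(xd|y)\le E_1(xd,y)\le E_0(xd,y)\le|q|
 =k_1+O(\log k_2).
\]
The first inequality holds because $x$ is obtained from $xd$ by deleting
the last $l$ bits.
\end{proof}

This completes the proof of both theorems as stated in \cite{BGLVZ98}.
The proof of Theorem~3.4 there gives one more fact: the program between
$x$ and $y$ can be made out of the same bits as $q$, followed by $d$.
A second table gives this too.

\begin{theorem}\label{t.nested}
There are fixed strings $s,s'$ with the following property.
Under the hypothesis of Theorem~\ref{t.conv}, there are $d$ and $r$ with
$|d|=l$ and $|r|=k_1+K(k_1,k_2)+3$ such that
\[
 U(sr,xd)=y,\quad U(sr,y)=xd,\qquad U(s'rd,x)=y,\quad U(s'rd,y)=x .
\]
\end{theorem}

\begin{proof}
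Repeat the construction with two tables $T,T'$, whose rows are the strings
of length $k_1+3$.
For each pair write
\[
 T(c,xd):=y,\quad T(c,y):=xd,\qquad T'(c,xd):=y,\quad T'(c,yd):=x,
\]
in the first row $c$ where these cells are all blank.
A pair is also determined by $(yd,a)$, so the same count shows that each
of the four columns is less than a quarter full.
Hence the row exists.
Let $F$ be as before, now reading $k_1+3$ bits for $c$.
Let $F'$ read $h$, $c$ and $l$ further bits $d$, and on input $u$ output
$T'(c,ud)$.
Take $r:=hc$ with $h$ shortest, $s:=s_F$ and $s':=s_{F'}$.
\end{proof}

\begin{remark}
Two different strings $s,s'$ are necessary.
When $l>0$, a prefix machine with input $y$ cannot halt on both $sr$ and
$srd$.
\end{remark}

\begin{remark}
One can cut both programs.
If $K(y|x)\le k+l$ and $K(x|y)\le k+m$, write the padded programs as $bd$
and $ae$, with $|a|=|b|=k$, $|d|=l$ and $|e|=m$.
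A pair is then determined by $(xd,b)$ and by $(ye,a)$.
So the proof of Theorem~\ref{t.conv}, with $ye$ in place of $y$ in the
table, gives a program of length $k+K(k,l,m)+O(1)$ that converts between
$xd$ and $ye$.
\end{remark}

\subsection{The greedy step}\label{s.order}

Nothing else in the paper depends on this subsection.
The row given to a pair depends on the pairs enumerated before it.
One might hope instead for a formula, such as the bitwise sum
$a\oplus b$, that uses only the two strings and their two programs.
We show that a formula that is to avoid collisions for every machine needs
as many bits as both programs together.
This use of Ramsey's theorem is familiar from distributed computing
\cite{NS95}.

Fix $k$, and order the strings by length and then lexicographically.
A \emph{link} is a quadruple $(x,y,a,b)$ with $x<y$ and $|a|=|b|=k$.
A prefix machine $G$ \emph{realizes} it if $G(a,y)=x$ and $G(b,x)=y$.
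Two links \emph{conflict} if some machine realizes both and their sets
$\{x,y\}$ have exactly one string in common.

\begin{proposition}
If a function $\gamma$ from links to $\{1,\dots,N\}$ takes different
values on conflicting links, then $N\ge2^{2k}$.
\end{proposition}

\begin{proof}
Color each pair $x<y$ by the function $(a,b)\mapsto\gamma(x,y,a,b)$.
There are finitely many colors.
By Ramsey's theorem, every finite coloring of the pairs from an infinite
set has a monochromatic triangle.
Let $x<y<z$ be one, and let $g$ be its color.
If $b\ne b'$, then $(x,y,a,b)$ conflicts with $(x,z,a',b')$.
If $a\ne a'$, then $(x,z,a,b)$ conflicts with $(y,z,a',b')$.
In each case a realizing machine exists because its four values are
prescribed at distinct arguments, and all the programs have length $k$.
Hence $g$ is one-to-one on the $2^{2k}$ pairs $(a,b)$.
\end{proof}

The proposition rules out this one kind of shortcut.
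It does not show that no simpler proof exists.

\section{Reversible Computation Distance}\label{s.rev}

\begin{definition}
A prefix machine $F$ is \emph{reversible} if $F(p,\cdot)$ is one-to-one
for each $p$ and its inverse $F^{-1}$, given by
$F^{-1}(p,v)=u\Leftrightarrow F(p,u)=v$, is also a prefix machine.
As in \cite{BGLVZ98}, the \emph{reversible distance} is
\[
 E_2(x,y):=\min\{|p| : \UR(p,x)=y\},
\]
where $\UR$ is a reversible prefix machine that minimizes this quantity,
up to an additive constant, among all such machines.
\end{definition}

\begin{theorem}
For all $x,y$, with $k=E_1(x,y)$,
\[
 k-O(1)\le E_2(x,y)\le k+K(k)+O(1).
\]
Consequently $E_0(x,y)$, $E_1(x,y)$ and $E_2(x,y)$ differ by $O(\log k)$.
\end{theorem}

\begin{proof}
Both $\UR$ and $\UR^{-1}$ are prefix machines.
So $\UR(p,x)=y$ implies that $K(y|x)$ and $K(x|y)$ are at most $|p|+O(1)$,
which is the lower bound.

In the proof of Theorem~\ref{t.conv}, entries are written in mirror pairs
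and are never overwritten.
Hence $T(c,u)=v$ if and only if $T(c,v)=u$.
The machine $F$ of that proof is therefore its own inverse, and so is
reversible.
With $k_1=k_2=k$ it maps $x$ to $y$ by a program of length $k+K(k)+O(1)$,
which gives the upper bound.
The last assertion follows from Theorem~\ref{t.dist}.
\end{proof}

\end{document}
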